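\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Minkowski sums of irreducible tuples]{The maximal volume of the Minkowski sum of an irreducible tuple of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(P_1,\dots,P_n)$ be an irreducible tuple of lattice polytopes in $\R^n$ with normalized mixed volume $m$. Esterov asked how large the volume of $P_1+\dots+P_n$ can be. We find the exact maximum for all $n$ and $m$ and describe all tuples that attain it. The maximum equals $(m+n-1)^n$ when $m\geq 2^n$. For fixed $m\geq 2$ and growing $n$ it is exponentially larger, and it is attained only by tuples with lower-dimensional members. The proof is based on row reduction of coefficient matrices, and the extremal tuples are analyzed using the Bihan--Soprunov criterion for strict monotonicity of the mixed volume.
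\end{abstract}

\maketitle

\section{Introduction}

The mixed volume measures the size of a sparse polynomial system. By the theorem of Bernstein, Kushnirenko, and Khovanskii \cite{Be}, a generic system $f_1=\dots=f_n=0$ with Newton polytopes $P_1,\dots,P_n\subset\R^n$ has
$$m=V(P_1,\dots,P_n)$$
solutions in $(\C^*)^n$. Here and below volumes and mixed volumes are normalized so that the standard simplex has volume one. Conversely, one may ask how large the polytopes can be when $m$ is given. Some hypothesis is needed, since a unit segment has mixed volume one with arbitrarily long rectangles. The natural hypothesis is that the tuple is {\it irreducible}, which means that
\begin{equation}\label{E:irr}
\dim\sum_{i\in I}P_i\geq |I|+1\quad\text{for every non-empty proper subset } I\subset\{1,\dots,n\}.
\end{equation}
A tuple with $m>0$ that violates \eqref{E:irr} gives a system that splits into two square systems in fewer variables.

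In his work on the Galois theory of sparse systems Esterov \cite{E} proved that, for given $n$ and $m$, there are finitely many irreducible tuples up to lattice equivalence. His argument proceeds by bounding $\Vol(P_1+\dots+P_n)$. The bound stated in \cite[Section 2]{E} is $n^nm^{2^n}$ (one step of that argument is circumvented in an addendum to the arXiv version). In the same section he posed the problem of finding a sharper estimate.

The purpose of this paper is to solve this problem exactly. We show that for $n\geq 2$ the largest value of $\Vol(P_1+\dots+P_n)$ over irreducible tuples of mixed volume $m$ is
\begin{equation}\label{E:F}
F=\max_{1\leq r\leq n-1}F_r,\qquad\text{where}\quad F_r=\sum_{i=r-1}^{n}\binom{n}{i}r^i(n-r)^{n-i}m^{i-r+1},
\end{equation}
see Proposition~\ref{P:example} and Theorem~\ref{T:main}. Every extremal tuple consists of $n-r$ copies of a unimodular simplex of dimension $n-r+1$ and $r$ copies of an iterated lattice pyramid over its $m$-th dilate, see Theorem~\ref{T:equality}.

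For $m=1$ the answer $n^n$ follows from the classification by Esterov and Gusev \cite{EG}. Triples of mixed volume at most four were classified in \cite{ABS2}. The closest earlier work is by Averkov, Borger, and Soprunov \cite{ABS1}, who studied Esterov's problem under the assumption that all the $P_i$ are $n$-dimensional. In that case they proved a bound of order $m^n$, showed that the maximum is $F_1=(m+n-1)^n$ for $n\leq 3$, and conjectured the same value for all $n$. Their setting extends to convex bodies of volume at least one. Members of an irreducible tuple may have volume zero, so our problem depends on the lattice in an essential way, and its answer is different. For instance, for $n=4$ and $m=2$ we have $F=640$, whereas $F_1=625$.

Our argument has a parallel in the work of Bihan and Soprunov \cite{BS} on strict monotonicity of the mixed volume. They row reduce the coefficient matrix of a system in order to move some of its polynomials away from a face of the Newton polytope \cite[Theorem 5.5]{BS}, and they show that each unit of lattice distance from a facet costs a mixed volume of faces \cite[Proposition 3.11]{BS}. We apply row reduction to all polynomials supported in a large dilate of $P_1+\dots+P_n$. Faces are replaced by the hypersurfaces $f_i=0$, and lattice distances by orders of vanishing. Each unit of vanishing again costs a mixed volume, and this confines the pivots of the row reduced matrix to an explicit polytope, see Theorem~\ref{T:pivots}. Counting pivots is the basic step in the theory of Newton--Okounkov bodies \cite{KK,LM}. The criterion of Bihan and Soprunov describes when the simplest form of the resulting bound is tight (Corollary~\ref{C:curve}). We also use it to compute the volume for the extremal tuples and to show that there are no others.

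\section{Preliminaries}

This section fixes notation and collects the results we quote. We assume $n\geq 2$ and write $[n]=\{1,\dots,n\}$ and $\Delta_k=\conv\{0,e_1,\dots,e_k\}$.

\subsection*{Mixed Volume}
We write $\Vol$ for $n!$ times the Euclidean volume in $\R^n$ and $V$ for its polarization. The notation $K[i]$ means that the argument $K$ is repeated $i$ times. Mixed volumes of lattice polytopes are non-negative integers. We have $V(K_1,\dots,K_n)>0$ if and only if the collection is {\it essential}, that is, $\dim\sum_{i\in I}K_i\geq|I|$ for all $I\subseteq[n]$, see \cite[Theorem 5.1.8]{S}.

If $P$ is an $e$-dimensional lattice polytope and $\pi$ is the projection along its affine span, then
\begin{equation}\label{E:product}
V(P[e],Q[n-e])=\Vol(P)\Vol(\pi Q),
\end{equation}
where the volumes on the right are taken in dimensions $e$ and $n-e$ and are normalized by the induced lattices, see \cite[Theorem 5.3.1]{S}.

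\subsection*{Strict Monotonicity}
A subset of a polytope {\it touches} a face if it has a point in common with that face. We use the following form of the criterion of Bihan and Soprunov. For rational polytopes a similar criterion is due to Rojas \cite{R}.

\begin{Th}\cite[Corollary 3.7]{BS}\label{T:BS}
Suppose that polytopes $K_1,\dots,K_n$ lie in an $n$-dimensional polytope $Q\subset\R^n$. Then $V(K_1,\dots,K_n)=\Vol(Q)$ if and only if, for all $t<n$, each $t$-dimensional face of $Q$ is touched by at least $t+1$ of the $K_i$.
\end{Th}

\subsection*{Irreducible Tuples}
Given lattice polytopes $P_1,\dots,P_n$ in $\R^n$, let $M_{ij}$ be the mixed volume of the tuple obtained by putting $P_i$ in place of $P_j$. The diagonal entries of the matrix $M=(M_{ij})$ equal $m=V(P_1,\dots,P_n)$. Condition \eqref{E:irr} makes all these tuples essential. Hence, for an irreducible tuple every $M_{ij}$ is a positive integer.

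Two tuples are {\it equivalent} if they differ by a permutation, by lattice translations of the individual polytopes, and by a common transformation in $\operatorname{GL}_n(\Z)$.

\subsection*{Toric Varieties and the Hodge Index Theorem}
For any finite set of lattice polytopes in $\R^n$ there is a smooth projective toric variety $X$ over $\C$ on which each polytope $P$ of the set defines a globally generated line bundle $D_P$. Its sections are the Laurent polynomials supported in $P$. We have $D_{P+Q}=D_P+D_Q$, and intersection numbers of these bundles are mixed volumes, see \cite[Sections 3.4 and 5.4]{Fu}. We abbreviate $D_{P_i}$ to $D_i$.

\begin{Lemma}\label{L:flag}
Let $P_1,\dots,P_{n-1}$ be lattice polytopes in $\R^n$ such that
\begin{equation}\label{E:positive}
d_i=V(P_i,P_1,\dots,P_{n-1})>0\quad\text{for }1\leq i\leq n-1.
\end{equation}
Then for generic sections $f_i$ of $D_i$ each subscheme $X_i=\{f_1=\dots=f_i=0\}$ of $X_0=X$ is smooth and irreducible of dimension $n-i$.
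\end{Lemma}

\begin{proof}
Assume this holds for $X_{i-1}$. The image of $X_{i-1}$ under the morphism given by $D_i$ has dimension at least two. Otherwise two generic sections of $D_i$ would have no common zero on $X_{i-1}$, and $d_i$ would vanish. The statement for $X_i$ now follows from the Bertini theorems \cite[Corollary III.10.9]{H} and \cite[Theorem 3.3.1]{L}.
\end{proof}

Any $n-1$ members of an irreducible tuple satisfy \eqref{E:positive}, in any order. In the setting of Lemma~\ref{L:flag} we put
\begin{equation}\label{E:form}
\la K,K'\ra=V(P_1,\dots,P_{n-2},K,K')
\end{equation}
and extend this form bilinearly to formal linear combinations of polytopes. On lattice polytopes it is the intersection form of the surface $X_{n-2}$. By the Hodge index theorem \cite[Theorem V.1.9]{H} it has exactly one positive eigenvalue. Consequently, if $N$ is a lattice polytope with $\la N,\cdot\ra\neq0$ and $\la E,N\ra=0$, then $\la E,E\ra\leq 0$. If, in addition, $\la N,N\ra>0$ and $\la E,E\ra=0$, then $\la E,\cdot\ra=0$. Taking $E=\la N,K'\ra K-\la N,K\ra K'$ we obtain a standard form of the Aleksandrov--Fenchel inequality:
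\begin{equation}\label{E:hodge}
\la K,K\ra\la N,K'\ra^2+\la K',K'\ra\la N,K\ra^2\leq 2\la K,K'\ra\la N,K\ra\la N,K'\ra.
\end{equation}

Consider an irreducible tuple and indices $i\neq j$. Apply \eqref{E:hodge} to the form given by the $n-2$ polytopes other than $P_i$ and $P_j$, with $K=P_i$, $K'=P_j$, and $N=P_l$. This yields
\begin{equation}\label{E:matrix}
M_{ij}M_{li}^2+M_{ji}M_{lj}^2\leq 2m\,M_{li}M_{lj}\quad\text{for all }l\in[n].
\end{equation}
For $l=i$ this says that $M_{ij}M_{ji}\leq m^2$.

\section{First bound}

In this section we bound the volume of a polytope by the volume of a truncated simplex. Fix lattice polytopes $P_1,\dots,P_{n-1}$ satisfying \eqref{E:positive} and a finite, possibly empty, set $\cN$ of lattice polytopes. For a rational polytope $L\subset\R^n$ let $\Omega(L)$ be the set of all $\beta\in\R_{\geq0}^n$ such that
\begin{align}
d_1\beta_1+\dots+d_{n-1}\beta_{n-1}+\beta_n&\leq V(L,P_1,\dots,P_{n-1}),\label{E:simplex}\\
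\la P_1,N\ra\beta_1+\dots+\la P_{n-1},N\ra\beta_{n-1}&\leq\la L,N\ra\quad\text{for all }N\in\cN.\label{E:cut}
\end{align}

\begin{Th}\label{T:pivots}
The difference $\delta(L)=\Vol(\Omega(L))-\Vol(L)$ has the following properties.
\begin{enumerate}
\item $\delta(L)\geq0$.
\item $\delta(L+\lambda P_1)\geq\delta(L)$ for every rational $\lambda\geq0$.
\item If $\dim L=n$ and $\delta(L)=0$, then $L$ contains a translate of $\beta_1P_1$ for every $\beta\in\Omega(L)$.
\end{enumerate}
\end{Th}

\begin{proof}
Let $\nu$ run over the positive integers for which $\nu L$ is a lattice polytope and $\nu\lambda$ is an integer. Choose $X$ for the polytopes $P_i$, $N$, $\nu L$, and choose $X\supset X_1\supset\dots\supset X_{n-1}$ as in Lemma~\ref{L:flag}. Fix a point $z$ on the curve $X_{n-1}$, trivialize the line bundles near $z$, and complete $f_1,\dots,f_{n-1}$ to a system of local coordinates centered at $z$.

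For a non-zero section $g$ of $D_{\nu L}$ let $\beta(g)\in\Z^n_{\geq0}$ be the lexicographically smallest exponent in its Taylor series. Let $\Gamma_\nu(L)$ be the set of all $\beta(g)$. Consider the matrix whose rows list the Taylor coefficients of the monomials $x^p$, for $p\in\nu L\cap\Z^n$, with the columns in lexicographic order. Its rows are linearly independent, and $\Gamma_\nu(L)$ is the set of pivot columns of its row echelon form. Therefore,
$$|\Gamma_\nu(L)|=|\nu L\cap\Z^n|.$$

We claim that $\Gamma_\nu(L)\subset\nu\,\Omega(L)$. Since the $X_i$ are irreducible, $\beta=\beta(g)$ can be computed recursively. Put $g_0=g$. For $1\leq i\leq n-1$ the number $\beta_i$ is the order of vanishing of $g_{i-1}$ along $X_i$, and $g_i$ is the restriction of $g_{i-1}/f_i^{\beta_i}$ to $X_i$. Finally, $\beta_n$ is the order of $g_{n-1}$ at $z$. In particular, $g_{n-2}/f_{n-1}^{\beta_{n-1}}$ is a non-zero section of
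$$D=D_{\nu L}-\beta_1D_1-\dots-\beta_{n-1}D_{n-1}$$
over the surface $X_{n-2}$. On this surface $D$ therefore has non-negative intersection with each globally generated bundle $D_N$, which is \eqref{E:cut} for $\nu L$. The degree of $D$ on the curve $X_{n-1}$ is at least $\beta_n$, which is \eqref{E:simplex} for $\nu L$. This proves the claim.

Call a lattice point of $\nu\,\Omega(L)$ a {\it gap} if it is not in $\Gamma_\nu(L)$. The number of gaps is $\delta(L)\nu^n/n!+o(\nu^n)$, and (1) follows.

The sections of $D_{\nu(L+\lambda P_1)}$ with $\beta_1\geq\nu\lambda$ are exactly the products of $f_1^{\nu\lambda}$ and sections of $D_{\nu L}$. Also, the part of $\Omega(L+\lambda P_1)$ where $\beta_1\geq\lambda$ equals $\Omega(L)+\lambda e_1$. Thus, translation by $\nu\lambda e_1$ takes gaps for $L$ to gaps for $L+\lambda P_1$, which proves (2).

Let $\rho$ be the largest number such that $L$ contains a translate of $\rho P_1$. The Newton polytope of the generic polynomial $f_1$ is $P_1$. If $f_1^{\beta_1}$ divides $g$, then the Newton polytope of $g$ contains a translate of $\beta_1P_1$, and so $\beta_1\leq\nu\rho$. Hence, $\delta(L)$ is at least the volume of $\Omega(L)\cap\{\beta_1>\rho\}$. Under the assumptions of (3) the polytope $\Omega(L)$ is $n$-dimensional, so this set is empty.
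\end{proof}

The case $\cN=\emptyset$ gives an inequality whose equality cases are governed by the criterion for strict monotonicity.

\begin{Cor}\label{C:curve}
Let $L$ be an $n$-dimensional rational polytope and $d=V(L,P_1,\dots,P_{n-1})$. Then
\begin{equation}\label{E:curve}
d_1\cdots d_{n-1}\Vol(L)\leq d^n.
\end{equation}
Equality holds if and only if $L$ contains translates $P_i'$ of the polytopes $(d/d_i)P_i$ such that, for all $t<n$, each $t$-dimensional face of $L$ is touched by at least $\min(t+1,n-1)$ of them.
\end{Cor}

\begin{proof}
For $\cN=\emptyset$ the set $\Omega(L)$ is the simplex with vertices $0$, $de_n$, and $(d/d_i)e_i$ for $i<n$. Its volume is $d^n/(d_1\cdots d_{n-1})$, which gives \eqref{E:curve}. This volume does not depend on the order of the $P_i$. In the case of equality, Theorem~\ref{T:pivots}(3) thus provides translates $P_i'\subseteq L$ for all $i$.

Suppose such translates are given. For each $i$ we have
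$$V(P_i',P_1',\dots,P_{n-1}')=d^n/(d_1\cdots d_{n-1}).$$
Hence, equality in \eqref{E:curve} means that all these mixed volumes equal $\Vol(L)$. By Theorem~\ref{T:BS}, this happens if and only if each $t$-dimensional proper face is touched either by all of the $P'_i$ or by at least $t+1$ of them.
\end{proof}

\begin{Rem}
By homogeneity and continuity, \eqref{E:curve} holds for arbitrary convex bodies. When $P_1=\dots=P_{n-1}$ it is Minkowski's first inequality. For $L=\sum x_iP_i$ with $x_i=1/M_{in}$ it reads $\Vol(L)\leq n^nm\,x_1\cdots x_n$. This is the van der Waerden type inequality of Gurvits \cite{G}, with explicit weights. Bounding the degree of a variety by the degree of a moving curve is a classical method, see \cite{PR} and the references there. Newton--Okounkov bodies of complete intersection flags were used by Jiang and Li \cite{JL} to prove the reverse Khovanskii--Teissier inequality.
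\end{Rem}

\section{Second bound}

In this section we prove the sharp bound (Theorem~\ref{T:main}). We begin with the tuples that attain it. For $1\leq r\leq n-1$ we always write $k=n-r$. Put
$$Q_r=\conv\{0,me_1,\dots,me_{k+1},e_{k+2},\dots,e_n\}.$$

\begin{Prop}\label{P:example}
The tuple consisting of $k$ copies of $\Delta_{k+1}$ and $r$ copies of $Q_r$ is irreducible, has mixed volume $m$, and its Minkowski sum has volume $F_r$.
\end{Prop}

\begin{proof}
Irreducibility is clear from the dimensions. The simplex $Q_r$ has volume $m^{k+1}$ and contains $m\Delta_{k+1}$. The faces of $Q_r$ not touched by $m\Delta_{k+1}$ have dimension at most $r-2$. By Theorem~\ref{T:BS}, we have $V(Q_r[i],m\Delta_{k+1}[n-i])=m^{k+1}$ for $i\geq r-1$. In other words,
$$V(Q_r[i],\Delta_{k+1}[n-i])=m^{i-r+1}\quad\text{for }i\geq r-1.$$
For $i<r-1$ the collection is not essential. It remains to take $i=r$ and to expand $\Vol(rQ_r+k\Delta_{k+1})$.
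\end{proof}

To use Corollary~\ref{C:curve} we need a column of $M$ whose entries are not too far apart. The next lemma will provide one. It uses integrality: a curve of degree one is rational.

\begin{Lemma}\label{L:column}
Consider an irreducible tuple and assume that the $j$-th column of $M$ contains the entry $1$. If $M_{ij}>m$, then $M_{li}\leq M_{lj}$ for all $l\in[n]$.
\end{Lemma}

\begin{proof}
Note that $i\neq j$. Apply Lemma~\ref{L:flag} to the polytopes other than $P_j$, with $P_i$ listed last, and put $S=X_{n-2}$ and $C=X_{n-1}$. If $M_{aj}=1$, then $D_a$ restricts to a globally generated line bundle of degree one on $C$. Hence, $C\cong\mathbb P^1$. Consider the exact sequence
$$0\to\cO_S(-D_j)\to\cO_S(D_i-D_j)\to\cO_C(D_i-D_j)\to0.$$
The last bundle has degree $M_{ij}-m>0$, so it has a non-zero section. On $S$ the bundle $D_j$ is nef and has self-intersection $M_{ji}>0$. Thus $H^1(S,\cO_S(-D_j))=0$ by the Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{L}, and the section lifts to $S$. It follows that $D_i-D_j$ is effective on $S$. Its intersection number with $D_l$, which is $M_{lj}-M_{li}$, is therefore non-negative.
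\end{proof}

\begin{Def}
An irreducible tuple {\it has type $r$}, where $1\leq r\leq n-1$, if it can be ordered so that the following holds.
\begin{enumerate}
\item $M_{ln}=1$ for $l\leq k$ and $M_{ln}=m$ for $l>k$.
\item If $r\geq 2$, then the form \eqref{E:form} satisfies $\la P_1,P_l\ra=0$ for $l\leq k$ and $\la P_1,P_l\ra=1$ for $l>k$.
\end{enumerate}
\end{Def}

We need some more notation. For $z\in\R^n_{>0}$, $0\leq r\leq n$, and $1\leq s\leq r$ put
\begin{gather*}
\Phi(z)=\frac{m\,(z_1+\dots+z_n)^n}{z_1\cdots z_n},\qquad U_r=\frac{(k+rm)^n}{m^{r-1}},\qquad U=\max_{0\leq r\leq n}U_r,\\
T_{r,s}=m^{1-r}\sum_{i=0}^{s-2}\binom ni(sm)^i\big(k+(r-s)m\big)^{n-i}.
\end{gather*}
The numbers $U_r$ are the values of $\Phi$ at the vertices of the cube $[1,m]^n$. By the binomial formula, $F_r=U_r-T_{r,r}$. Recall also that in the simplex $\{y\in\R^{n+1}_{\geq0}\ |\ y_0+\dots+y_n=d\}$ the part where the sum of $s-1$ given coordinates exceeds $c\in[0,d]$ has relative volume
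\begin{equation}\label{E:beta}
d^{-n}\sum_{i=0}^{s-2}\binom ni c^i(d-c)^{n-i}.
\end{equation}
Indeed, this is the probability that at most $s-2$ of $n$ independent uniform points of $[0,d]$ lie in $[0,c]$.

\begin{Th}\label{T:main}
Let $(P_1,\dots,P_n)$ be an irreducible tuple of lattice polytopes in $\R^n$ with mixed volume $m$. Then
$$\Vol(P_1+\dots+P_n)\leq F,$$
where $F$ is given by \eqref{E:F}. If equality holds, then the tuple has type $r$ for some $r$ with $F_r=F$.
\end{Th}

\begin{proof}
Put $L=P_1+\dots+P_n$. Corollary~\ref{C:curve}, applied to the polytopes other than $P_j$, gives
\begin{equation}\label{E:Phi}
\Vol(L)\leq\Phi(M_{1j},\dots,M_{nj})\quad\text{for every }j\in[n].
\end{equation}
If $m=1$, then all entries of $M$ equal one, since $M_{ij}M_{ji}\leq m^2$. The tuple has type $1$ and $\Vol(L)\leq n^n=F_1$. From now on $m\geq2$. The numerical estimates we use are proved in Lemmas~\ref{L:near} and \ref{L:tail} below.

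First, assume that all entries of $M$ are at least $2$. For $i\neq j$ and any $l$, inequality \eqref{E:matrix} gives
$$\frac{M_{ij}}{M_{lj}}\leq\frac{2m}{M_{li}}-\frac{4}{M_{li}^2}=\frac{2(m-2)}{M_{li}}+1-\Big(1-\frac2{M_{li}}\Big)^2\leq m-1.$$
Also $M_{jj}/M_{lj}\leq m/2\leq m-1$. Divide any column of $M$ by its smallest entry, which does not change $\Phi$. We obtain a point of $[1,m-1]^n$ with a coordinate equal to $1$. As $\Phi$ is convex in each variable, we can move the other coordinates to $1$ or $m-1$ without decreasing $\Phi$. Then $\Vol(L)<F$ by Lemma~\ref{L:near}.

Now assume that $M$ has an entry equal to $1$. Among the columns that contain such an entry choose one with the smallest sum, say the $j$-th. Suppose $M_{ij}>m$ for some $i$. By Lemma~\ref{L:column}, the $i$-th column also contains the entry $1$. Its sum is smaller, because $M_{ii}=m<M_{ij}$, and this is a contradiction. Thus, the $j$-th column lies in $[1,m]^n$. If it has an entry other than $1$ and $m$, then $\Vol(L)<F$ by \eqref{E:Phi} and Lemma~\ref{L:near}.

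Therefore, after renumbering we may assume that $j=n$ and that $d_l=M_{ln}$ equals $1$ for $l\leq k$ and $m$ for $l>k$, where $1\leq k\leq n-1$. If $r=1$, then the tuple has type $1$ and \eqref{E:Phi} gives $\Vol(L)\leq F_1$. Let $r\geq2$ and put $t_l=\la P_1,P_l\ra$ for $l\in[n]$. We have $\la P_l,P_{n-1}\ra=d_l$. Inequality \eqref{E:hodge} with $K=P_{n-1}$, $K'=P_l$, and $N=P_1$ becomes
\begin{equation}\label{E:t}
mt_l^2+\la P_l,P_l\ra\leq2d_lt_l.
\end{equation}
In particular, $mt_l\leq2d_l$ for all $l$. For $l=1$ we get $mt_1^2\leq t_1$, and so the integer $t_1$ is zero.

We will apply Theorem~\ref{T:pivots} to $P_1,\dots,P_{n-1}$. The simplex \eqref{E:simplex} has volume $U_r$. We use on it the coordinates $y_i=d_i\beta_i$ for $1\leq i<n$, $y_n=\beta_n$, and $y_0=k+rm-(y_1+\dots+y_n)$.

\smallskip
\noindent{\it Case 1: $mt_l=2d_l$ for some $l$.} Then $l\neq1$, and $\la P_l,P_l\ra=0$ by \eqref{E:t}. Since $\la P_{n-1},P_{n-1}\ra=m$ and $\la P_n,P_n\ra=M_{n,n-1}>0$, we have $2\leq l\leq n-2$. The combination
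$$E=\frac m2P_1+\frac m{2d_l}P_l-P_{n-1}$$
is orthogonal to $P_1$, $P_l$, and $P_{n-1}$, and hence to itself. By the Hodge index theorem, $\la E,\cdot\ra=0$. Take $\cN=\{P_1,P_l\}$ and put
$$L_\beta=L-\sum_{i<n}\beta_iP_i,\qquad u=\frac m2\la L_\beta,P_1\ra,\qquad v=\frac m{2d_l}\la L_\beta,P_l\ra.$$
Then $u+v=\la L_\beta,P_{n-1}\ra=y_0+y_n$ and $u-v=y_1-y_l+c$, where $c$ depends only on the $y_i$ with $i\notin\{0,1,l,n\}$. Conditions \eqref{E:cut} say that $u,v\geq0$, that is,
$$|y_1-y_l+c|\leq y_0+y_n.$$
Fix the $y_i$ with $i\notin\{0,1,l,n\}$. The remaining four coordinates range over a tetrahedron. When $y_0$ and $y_n$ are fixed as well, $y_1-y_l$ ranges uniformly over an interval centered at zero. So the part of the tetrahedron where the inequality holds is largest for $c=0$. For $c=0$ the inequality fails exactly when $y_1$ or $y_l$ exceeds the sum of the other three coordinates. This removes two corners, each of relative volume $1/8$. By Theorem~\ref{T:pivots} and Lemma~\ref{L:near}, we get $\Vol(L)\leq\frac34U_r<F$.

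\smallskip
\noindent{\it Case 2: $mt_l<2d_l$ for all $l$.} Then $t_l=0$ for $l\leq k$ and $t_l\in\{0,1\}$ for $l>k$. Moreover, $t_{n-1}=M_{1n}$ and $t_n=M_{1,n-1}$ are positive. Hence, the number $s$ of indices with $t_l=1$ satisfies $2\leq s\leq r$. Take $\cN=\{P_1\}$. Condition \eqref{E:cut} says that the sum of the $s-1$ coordinates $y_l$ with $l<n$ and $t_l=1$ is at most $sm$. By Theorem~\ref{T:pivots} and \eqref{E:beta},
$$\Vol(L)\leq U_r-T_{r,s}.$$
If $s<r$, this is less than $F$ by Lemma~\ref{L:tail}. If $s=r$, it equals $F_r$ and the tuple has type~$r$.
\end{proof}

\begin{Lemma}\label{L:near}
Let $m\geq2$. Then $\Phi(1,\dots,1)<F$ and
\begin{equation}\label{E:near}
F\geq U-\frac{n^n}{4m}\geq\Big(1-\frac1{m(m+1)^2}\Big)U\geq\frac{17}{18}\,U.
\end{equation}
If $z\in[1,m]^n$ has one coordinate equal to $1$ and another in the interval $[2,m-1]$, then $\Phi(z)<F$.
\end{Lemma}

\begin{proof}
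Since $(1+x/n)^n$ increases with $n$, we have
\begin{equation}\label{E:U1}
F_1=U_1\geq n^n(m+1)^2/4>mn^n=U_0=U_n=\Phi(1,\dots,1).
\end{equation}
In particular, $U=U_r$ for some $1\leq r\leq n-1$. Let $p_i=\binom ni(r/n)^i(k/n)^{n-i}$. This binomial distribution has mode and median $r$, see \cite{KB}. So $p_{r-2}\leq p_{r-1}$ and $p_0+\dots+p_{r-1}\leq1/2$. Therefore,
$$T_{r,r}=\frac{n^n}{m}\sum_{h=0}^{r-2}\frac{p_{r-2-h}}{m^h}\leq\frac{n^n}{2m}(p_0+\dots+p_{r-1})\leq\frac{n^n}{4m}.$$
Together with \eqref{E:U1} this gives \eqref{E:near}.

For the last statement let $z_1=1$ and $z_2=\mu\in[2,m-1]$, so that $m\geq 3$. By convexity we may assume that the other coordinates lie in $\{1,m\}$. Put $Z=\sum z_i\leq(n-1)m$ and $\lambda=(\mu-1)/(m-1)$. Replacing $\mu$ by $m$ or by $1$ gives a vertex of the cube, where $\Phi\leq U$. As $\mu=\lambda m+(1-\lambda)$, we obtain
\begin{align*}
\frac Um\,z_1\cdots z_n&\geq\lambda(Z+m-\mu)^n+(1-\lambda)(Z+1-\mu)^n\\
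&\geq Z^n+\lambda(m-\mu)^2\binom n2Z^{n-2}.
\end{align*}
Here $\lambda(m-\mu)^2\geq(m-2)/(m-1)\geq1/2$, so the right-hand side is at least $Z^n\big(1+\frac1{4m^2}\big)$. Thus, $\Phi(z)\leq\big(1-\frac1{4m^2+1}\big)U$. This is less than $F$ by \eqref{E:near}, since $4m^2+1<m(m+1)^2$.
\end{proof}

\begin{Lemma}\label{L:tail}
If $m\geq2$ and $2\leq s<r\leq n-1$, then $U_r-T_{r,s}<F$.
\end{Lemma}

\begin{proof}
For $q\geq n/2$ we have
$$\frac{U_{q+1}}{U_q}=\frac1m\Big(1+\frac{m-1}{n+q(m-1)}\Big)^n\leq\frac1m\exp\frac{2(m-1)}{m+1}\leq\frac{e^{2/3}}2,$$
because the middle bound decreases with $m$. If $r\geq n/2+3$, this gives $U_r\leq\frac{e^2}8U<\frac{17}{18}U\leq F$. So we may assume that $r\leq k+5$. Then $b=r-s$ satisfies $1\leq b\leq k+3$. We show that $T_{r,s}>T_{r,r}$, which implies $U_r-T_{r,s}<F_r$.

For $i\geq0$ and $q\geq2$ put
$$\zeta_i=\frac{k}{m(k+3+i)}<\frac12,\qquad\sigma_q=\sum_{h=0}^{q-2}\ \prod_{i=0}^{h-1}\frac{q-2-i}{q}\,\zeta_i,\qquad\gamma_q=\frac{q^{q-2}}{(q-2)!\,e^q}.$$
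Read the sum defining $T_{r,s}$ backwards, starting from its last term. The ratios of consecutive terms are
$$\frac{s-2-i}{s}\cdot\frac{k+bm}{m(k+b+3+i)}\geq\frac{s-2-i}{s}\,\zeta_i,\qquad 0\leq i\leq s-3,$$
with equality when $s=r$. Comparing the last terms of $T_{r,s}$ and $T_{r,r}$ we get
\begin{equation}\label{E:ratio}
\frac{T_{r,s}}{T_{r,r}}\geq G_b\,\frac{\gamma_s\sigma_s}{\gamma_r\sigma_r},\qquad\text{where}\quad G_b=\frac{(k+bm)^{k+b+2}\,(k+2)!}{(em)^b\,k^{k+2}\,(k+b+2)!}.
\end{equation}
Hence, it suffices to prove that
\begin{equation}\label{E:two}
\frac{\gamma_r\sigma_r}{\gamma_s\sigma_s}\leq\min\big\{(4/3)^b,\,2\big\}<G_b.
\end{equation}

We start with the first inequality. For $q\geq3$ we have
$$\log\frac{\gamma_{q+1}}{\gamma_q}=\log\frac{q^2}{q^2-1}+q\log\Big(1+\frac1q\Big)-1\leq\frac1{q^2-1}-\frac1{2q}+\frac1{3q^2}<0.$$
Comparison with a geometric series gives
$$1+\frac{q-2}q\,\zeta_0\leq\sigma_q\leq1+2\,\frac{q-2}q\,\zeta_0<2.$$
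The resulting bound for $\sigma_{q+1}/\sigma_q$ increases with $\zeta_0$, and at $\zeta_0=1/2$ it equals $4q^2/(3q^2+q-2)\leq4/3$. Also $\gamma_3\sigma_3/(\gamma_2\sigma_2)=(3+\zeta_0)/e<4/3$. This proves the bound $(4/3)^b$. We need the bound $2$ only for $b\geq3$, and it holds whenever $\gamma_r\leq\gamma_s$. This covers $s\geq3$. It also covers $s=2$ and $r\geq6$, because $\gamma_6/\gamma_2=54/e^4<1$. For $s=2$ and $r=5$ the quotient is at most $(3/e)(8/5)<2$.

We turn to the second inequality in \eqref{E:two}. The logarithmic derivative of $G_b$ with respect to $m$ is $b\big(\frac{k+b+2}{k+bm}-\frac1m\big)\geq0$, so we may put $m=2$. We have $G_0=1$. For $b\geq0$ let $w=k+2b+1$, $x=\frac{k+3}w$, and $x'=\frac{k+4}{w+1}$. Using $\log\frac{w+1}{w-1}\geq\frac2w$ we find
$$\frac{G_{b+1}}{G_b}=\frac1{2e}\Big(\frac{w+1}{w-1}\Big)^{k+b+2}\frac{w+1}{k+b+3}\geq\frac{e^x}{1+x'}.$$
For $b\leq1$ we have $1\leq x'\leq x$, and the right-hand side is at least $e/2>4/3$. For $b=2$ we have $x\geq2/3$ and $x'\leq x+1/21$, and it is at least $\frac7{12}e^{2/3}>1.1$. Thus, $G_1>4/3$, $G_2>16/9$, and $G_3>1.1\,e^2/4>2$. Finally, for $b\leq k+2$ we have $2w\leq6k+10\leq(k+3)^2$. Then $x'\leq x+1/w\leq x+x^2/2$, and so $G_{b+1}\geq G_b$. Hence, $G_b>2$ for $3\leq b\leq k+3$.
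\end{proof}

\section{Extremal tuples}

We now show that Proposition~\ref{P:example} accounts for all cases of equality.

\begin{Th}\label{T:equality}
An irreducible tuple of mixed volume $m$ satisfies $\Vol(P_1+\dots+P_n)=F$ if and only if, for some $r$ with $F_r=F$, it is equivalent to the tuple consisting of $n-r$ copies of $\Delta_{n-r+1}$ and $r$ copies of $Q_r$.
\end{Th}

\begin{proof}
One direction is Proposition~\ref{P:example}. For the other, by Theorem~\ref{T:main} we may assume that the tuple has type $r$ with $F_r=F$, and that it is ordered accordingly. Put $Q=\frac1r(P_{k+1}+\dots+P_n)$. Apply Theorem~\ref{T:pivots} with $\cN=\{P_1\}$ if $r\geq2$ and with $\cN=\emptyset$ if $r=1$. For rational $x_1,\dots,x_k\geq0$ with sum $x$, formula \eqref{E:beta} gives
\begin{equation}\label{E:poly}
\Vol\big(\Omega(x_1P_1+\dots+x_kP_k+rQ)\big)=\sum_{i=r-1}^n\binom ni r^ix^{n-i}m^{i-r+1}.
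\end{equation}
By assumption, $\delta$ vanishes when all $x_a=1$. Permuting $P_1,\dots,P_k$ while keeping $\cN$ fixed does not change $\delta$. So parts (1) and (2) of Theorem~\ref{T:pivots} show that $\delta$ vanishes whenever all $x_a\leq1$. Consequently, for each $a\leq k$ the polynomial $\Vol(xP_a+rQ)$ equals the right-hand side of \eqref{E:poly}. Comparing the constant terms, the degrees, and the leading coefficients we obtain
\begin{equation}\label{E:coeff}
\Vol(Q)=m^{k+1},\qquad\dim P_a=k+1,\qquad V(P_a[k+1],Q[r-1])=1.
\end{equation}

Since $V(Q,P_1,\dots,P_{n-1})=m$ and $d_1\cdots d_{n-1}=m^{r-1}$, the polytope $Q$ gives equality in \eqref{E:curve}. By Corollary~\ref{C:curve}, it contains translates of $mP_a$ for $a\leq k$ and of $P_l$ for $k<l<n$. Hence, a translate of $P_n+(r-1)Q$ contains $rQ$, and so a translate of $P_n$ contains $Q$. On the other hand, $\Vol(P_n)\leq m^{k+1}$ by \eqref{E:curve}. Thus, $P_n$ is a translate of $Q$. It follows that $P_{k+1}+\dots+P_{n-1}$ is a translate of $(r-1)Q$. Each summand fits in $Q$, so by comparing widths we see that each is a translate of $Q$. After translating we may assume that $P_{k+1}=\dots=P_n=Q$. In particular, $Q$ is a lattice polytope.

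Fix $a\leq k$ and let $\pi$ be the projection along the affine span of $P_a$. By \eqref{E:product} and \eqref{E:coeff}, both $P_a$ and $\pi Q$ are unimodular simplices. Let $P'\subseteq Q$ be a translate of $mP_a$. If $r=1$, then $P'=Q$ by comparing volumes, and we are done.

Let $r\geq2$. Then $m\geq2$, since for $m=1$ we have $F_r<n^n=F_1$. The only lattice points of $\pi Q$ are its vertices $w_1,\dots,w_r$. So $Q$ is the convex hull of its fibers $R_1,\dots,R_r$ over them. Write the point $\pi P'$ as a convex combination $\sum\lambda_iw_i$, numbered so that $\lambda_1>0$. By \eqref{E:coeff},
$$V(P'[k+1],Q[r-1])=\Vol(Q).$$
The face $\conv(R_2\cup\dots\cup R_r)$ is not touched by $P'$. By Theorem~\ref{T:BS} it has dimension at most $r-2$, which means that $R_2,\dots,R_r$ are points. Thus, $Q$ is an iterated lattice pyramid over $R_1$, and $R_1$ has $(k+1)$-dimensional volume $m^{k+1}$. The fiber of $Q$ that contains $P'$ is a translate of $\lambda_1R_1$. Comparing volumes we get $\lambda_1=1$ and $R_1=P'$.

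Therefore, up to translations, a lattice automorphism takes the pair $(P_a,Q)$ to $(\Delta_{k+1},Q_r)$. Finally, $R_1$ is the convex hull of the edges of $Q$ of lattice length greater than one. It does not depend on $a$, so $P_1,\dots,P_k$ are translates of each other.
\end{proof}

\section{Polynomial systems}

The sum $P_1+\dots+P_n$ is the Newton polytope of the product $f_1\cdots f_n$. It defines the usual toric compactification of the system, and its volume is the degree of the corresponding ample line bundle. Our results thus bound this degree in terms of the number of solutions.

\begin{Cor}
Let $f_1=\dots=f_n=0$ be a generic system whose Newton polytopes form an irreducible tuple, and suppose it has $m$ solutions in $(\C^*)^n$. Then its toric compactification has degree at most $F$, and the product $f_1\cdots f_n$ has at most $F+n$ monomials. If the degree equals $F$, then for some $r$ with $F_r=F$ the system can be brought to the form
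\begin{align*}
\ell_i(x_1,\dots,x_{k+1})&=0,\qquad1\leq i\leq k,\\
g_i(x_1,\dots,x_{k+1})+h_i(x_{k+2},\dots,x_n)&=0,\qquad1\leq i\leq r,
\end{align*}
by reordering the equations, multiplying them by monomials, and making an invertible monomial change of variables. Here $\deg\ell_i=1$, $\deg g_i=m$, and the $h_i$ are linear forms.
\end{Cor}

\begin{proof}
The statements about the degree are Theorems~\ref{T:main} and \ref{T:equality}. An $n$-dimensional lattice polytope $P$ has a triangulation that uses all of its lattice points, and such a triangulation has at least $|P\cap\Z^n|-n$ maximal simplices. Hence, $|P\cap\Z^n|\leq\Vol(P)+n$.
\end{proof}

\section{Examples}

The examples below show how the extremal value of $r$ depends on $n$ and $m$.

\begin{Ex}
For $n=2$ the only choice is $r=1$. For $n=3$ we have $F_1-F_2=m^3-2m^2+2>0$. If $m\geq2^n$ and $r\geq2$, then
$$F_r\leq U_r<r^nm^{1-r}F_1\leq F_1.$$
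So for $n\leq3$, and also for $m\geq2^n$, the maximum is $(m+n-1)^n$. It is attained only by $(\Delta_n,\dots,\Delta_n,m\Delta_n)$, up to equivalence.
\end{Ex}

\begin{Ex}
For $n=4$ we have $F_1=(m+3)^4$, $F_2=16(m^3+4m^2+6m+4)$, and $F_3=27(3m^2+4m+2)$. The first values are as follows.
$$\begin{array}{c|cccccc}
m&1&2&3&4&5&6\\ \hline
F_1&\mathbf{256}&625&1296&2401&4096&\mathbf{6561}\\
F_2&240&\mathbf{640}&\mathbf{1360}&\mathbf{2496}&\mathbf{4144}&6400\\
F_3&243&594&1107&1782&2619&3618
\end{array}$$
For $2\leq m\leq5$ the extremal system consists of two linear equations in $x_1,x_2,x_3$ and two equations of the form $x_4=g(x_1,x_2,x_3)$ with $\deg g=m$.
\end{Ex}

\begin{Ex}
Fix $m\geq2$. With $x=r/n$ we have $U_r=mn^n\big((1+(m-1)x)m^{-x}\big)^n$. The function $(1+(m-1)x)m^{-x}$ attains its maximum at $x_0=\frac1{\log m}-\frac1{m-1}\in(0,1)$. The maximal value is
$$S(m)=\frac{(m-1)\,m^{1/(m-1)}}{e\log m}>1,$$
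which is Specht's constant in the reverse inequality between the arithmetic and geometric means \cite{Sp}. Choosing $r$ nearest to $x_0n$ and using \eqref{E:near} we get
$$F\leq m\big(S(m)\,n\big)^n\qquad\text{and}\qquad F=(1+o(1))\,m\big(S(m)\,n\big)^n\quad\text{as }n\to\infty.$$
In contrast, $(m+n-1)^n\leq e^{m-1}n^n$. For $m=2$ we have $S(2)\approx1.0615$, and in high dimension about $56\%$ of the members of an extremal tuple are lower-dimensional.
\end{Ex}

\begin{Ex}
In $\R^4$ take $P_1=\conv\{0,e_1,e_2\}$, $P_2=\conv\{0,e_3,e_4\}$, and $P_3=P_4=P_1+P_2$. This tuple is irreducible and $m=2$. The last column of $M$ is $(1,1,2,2)$, as for the extremal tuple, so Corollary~\ref{C:curve} gives only $U_2=648$. However, $\la P_1,P_2\ra=1$, which puts us in Case~1 of the proof of Theorem~\ref{T:main}. The bound obtained there is attained: $\Vol(3P_1+3P_2)=486=\frac34U_2$.
\end{Ex}

\end{document}
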